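\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert_{U^3}}

\begin{document}

\title[Hermitian designs and covering radii]{Hermitian designs and the covering radius of Reed--Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set $Y$ of $n\times n$ Hermitian matrices over $\F_{q^2}$ defines a subcode of the second order Reed--Muller code of length $N=q^{2n}$ over $\F_q$. We show that, if $Y$ is a $t$-design in the association scheme of Hermitian matrices, then this subcode has covering radius at most $(1-1/q)N-\kappa\sqrt{tN}$, where $\kappa>0$ depends only on $q$. This applies to all optimal Hermitian rank distance codes of odd minimum distance. It also implies that every Boolean function in $m$ variables is within distance $2^{m-1}-\kappa'\sqrt{m}\,2^{m/2}$ of a quadratic function, for an absolute constant $\kappa'>0$. The best previous bound known to us, due to Carlet and Mesnager, has a constant in place of $\sqrt m$. For Reed--Muller codes of any fixed order $r\ge 2$ over any finite field, we obtain the factor $m^{\lfloor r/2\rfloor/2}$.
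\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a code of length $N$ over $\F_q$. Its \emph{covering radius} $\rho(C)$ is the largest Hamming distance of a word in $\F_q^N$ from $C$. We write
\[
\Delta(C)=(1-1/q)N-\rho(C),
\]
so that every word agrees with some codeword in at least $N/q+\Delta(C)$ positions. Hoeffding's inequality, applied to a random word, gives the sphere covering bound
\begin{equation}
\Delta(C)\le\sqrt{(N/2)\ln\abs{C}}.   \label{eqn:sphere}
\end{equation}
The classical instance is the Reed--Muller code $R_q(r,m)$ of length $N=q^m$, which consists of the polynomial functions on $\F_q^m$ of degree at most $r$ (see~\cite[Chapter~9]{CHLL}). For fixed $q$ and $r$, the bound~\eqref{eqn:sphere} is $O(m^{r/2}\sqrt N)$. For $q=2$ and $r=1$, it is known that $\Delta$ is asymptotic to $\sqrt N/2$~\cite{Sch2019}. For $q=2$ and $r\ge2$, Carlet and Mesnager~\cite{CarMes}, improving on Cohen and Litsyn~\cite{CohLit}, proved that
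\[
\Delta(R_2(r,m))\ge\Big(\frac{\sqrt{15}}{2}(1+\sqrt2)^{r-2}-o(1)\Big)\sqrt N
\]
(see also~\cite{MesObl}). To our knowledge, this is the best bound so far. In particular, it has been open whether $\Delta(R_2(2,m))/\sqrt N$ is unbounded, or whether there are second order analogues of bent functions.
\par
In this paper, we approach the problem through the set $X(n,q)$ of $n\times n$ Hermitian matrices over $\F_{q^2}$. Every subset $Y$ of $X(n,q)$ defines a subcode $C(Y)$ of $R_q(2,2n)$. Schmidt~\cite{Sch2018} studied codes and designs in the association scheme on $X(n,q)$ and showed that the optimal rank distance codes of odd minimum distance $d$ are $(n-d+1)$-designs. We prove that every $t$-design $Y$ satisfies
\begin{equation}
\Delta(C(Y))\ge\kappa\sqrt{tN},   \label{eqn:main}
\end{equation}
where $\kappa>0$ depends only on $q$. A bound of this shape is familiar for binary codes of dual distance about $t$~\cite{Tie}, but for $q=2$ the dual distance of $C(Y)$ is at most $8$. Taking $Y=X(n,q)$, we find that $\Delta(R_q(2,m))/\sqrt N$ grows at least like $\sqrt m$. Together with a simpler argument for $r\ge4$, this gives
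\[
\Delta(R_q(r,m))\ge\kappa'\,m^{\lfloor r/2\rfloor/2}\sqrt N
\]
for all $r\ge2$, where $\kappa'>0$ depends only on $q$ and $r$. We do not determine the true order of growth; for $r=2$, a factor $\sqrt m$ remains between this bound and~\eqref{eqn:sphere}.
\par
Like Carlet and Mesnager, we estimate power moments of character sums. They rely on the classification of the dual codewords of small weight, which restricts them to boundedly many moments. We use moments of order proportional to $t$ and write the relevant part of a moment as a sum over a unitary group. Such sums are known from the theory of stabiliser states~\cite{GroNezWal}. In that setting, Bittel and Leone~\cite{BitLeo} bounded every nontrivial term by a single quantity, which for us is a power of the Gowers $U^3$ norm, and we owe this idea to them. A bound that is the same for all terms would lead to $t^{1/4}$ in place of $\sqrt t$. Our main new ingredients are a bound that decays exponentially in a parameter of the unitary matrix, and a matching count of these matrices. Functions of large $U^3$ norm are handled with the inverse theorem of Gowers, Green, Manners, and Tao~\cite{GGMT1},~\cite{GGMT2}. The argument for $r\ge4$ adapts the unique decoding of random errors in~\cite{AbbShpWig} and~\cite{SapShpVol}.

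\section{The association scheme of Hermitian matrices}

Let $q=p^h$ with $p$ prime and write $\overline z=z^q$ for $z\in\F_{q^2}$. The conjugate transpose of a matrix $A$ over $\F_{q^2}$ is denoted by $A^*$, and $X=X(n,q)$ is the set of $n\times n$ matrices with $A^*=A$. Put $V=\F_{q^2}^n$ and $N=\abs V=q^{2n}$. We regard an element $x=(x_1,\dots,x_k)$ of $V^k$ as an $n\times k$ matrix. The symbol $\E$ denotes an average with respect to the uniform distribution.
\par
Let $\zeta=e^{2\pi i/p}$, let $\chi$ be the canonical additive character of $\F_q$, and put $\psi(z)=\chi(z+\overline z)$ for $z\in\F_{q^2}$. The characters of $(X,+)$ are the mappings $A\mapsto\chi(\tr(AB))$ with $B\in X$, and those of $(V^k,+)$ are the mappings $x\mapsto\psi(\tr(b^*x))$ with $b\in V^k$. Here $\tr$ is the matrix trace.
\par
The rank metric turns $X$ into an association scheme, for which we refer to~\cite{Sch2018}. A nonempty subset $Y$ of $X$ is a \emph{$d$-code} if the difference of any two of its elements has rank at least $d$. Its dual inner distribution is given by
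\[
A'_k=\frac1{\abs Y}\sum_{\rank B=k}\Big\lvert\sum_{A\in Y}\chi(\tr(AB))\Big\rvert^2,
\]
and $Y$ is a \emph{$t$-design} if $A'_1=\dots=A'_t=0$. Equivalently,
\begin{equation}
\E_{A\in Y}\chi(\tr(AB))=0\quad\text{for all $B\in X$ with $1\le\rank B\le t$}.   \label{eqn:design}
\end{equation}
Thus $X$ itself is an $n$-design. For odd $d\le n$, the largest $d$-codes have size $q^{n(n-d+1)}$ and all of them are $(n-d+1)$-designs~\cite[Theorems~1, 4, and~5]{Sch2018}.
\par
Besides~\eqref{eqn:design}, we need the following interpolation property.
\begin{lemma}
\label{lem:interpolation}
Let $Y$ be a $2s$-design in $X$, and let $u,z\in V^s$ satisfy $\rank u=s$ and $u^*z=0$. Then $Au=z$ for some $A\in Y$.
\end{lemma}
\begin{proof}
Choose $v\in V^s$ with $v^*u=I$. Then $A=zv^*+vz^*$ satisfies $Au=z$, so that a solution exists in $X$. The indicator function of the set of solutions is
\[
A\mapsto\E_{w\in V^s}\chi\big(\tr(A(uw^*+wu^*))\big)\,\overline{\psi(\tr(w^*z))}.
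\]
Since $uw^*+wu^*$ has rank at most $2s$, it follows from~\eqref{eqn:design} that this function has the same average on $Y$ as on $X$.
\end{proof}
\par
We associate with $Y$ the code $C(Y)$ of length $N$ that consists of the functions
\[
V\to\F_q,\qquad x\mapsto x^*Ax+b^*x+x^*b+c,
\]
where $A\in Y$, $b\in V$, and $c\in\F_q$. After identifying $V$ with $\F_q^{2n}$, this is a subcode of $R_q(2,2n)$. The next lemma reduces our problem to one about character sums.
\begin{lemma}
\label{lem:distance}
Let $C$ be a set of functions from a finite set to $\F_q$ that is closed under the addition of constants. Suppose that, for each function $g$, there exists $P\in C$ with $\abs{\sum_x\chi(P(x)-g(x))}\ge S$. Then $\Delta(C)\ge S/(2q)$.
\end{lemma}
\begin{proof}
For $c\in\F_q$, let $e_c$ be the number of $x$ with $g(x)=P(x)+c$, minus the mean of these $q$ numbers. Then $\abs{\sum_ce_c\chi(-c)}\ge S$ and hence $\sum_c\abs{e_c}\ge S$. Since $\sum_ce_c=0$, some $e_c$ is at least $S/(2q)$.
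\end{proof}

\section{Character sums over designs in $X(n,q)$}

Throughout this section, $f:V\to\C$ is a function with $\abs{f(x)}=1$ for all $x\in V$. For $A\in X$ and $b\in V$, put
\[
\phi(A,b)=\frac1{\sqrt N}\sum_{x\in V}f(x)\,\chi(x^*Ax)\,\psi(b^*x).
\]
By Parseval's identity, $\E_b\abs{\phi(A,b)}^2=1$ for each $A$. Our aim is to find $A\in Y$ and $b\in V$ for which $\abs{\phi(A,b)}$ is much larger than $1$.
\par
For $g:V^k\to\C$ and $a,b\in V^k$, write
\[
\gamma_g(a,b)=\E_{x\in V^k}g(x+a)\,\overline{g(x)}\,\overline{\psi(\tr(b^*x))}.
\]
We have $\abs{\gamma_f(a,b)}\le1$ and
\[
\frac1N\sum_{a,b\in V}\abs{\gamma_f(a,b)}^2=1,\qquad\frac1N\sum_{a,b\in V}\abs{\gamma_f(a,b)}^4=\norm f^8.
\]
The first identity is Parseval's and the second defines the \emph{Gowers $U^3$ norm} of $f$. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac1N\sum_{a,b\in V}\abs{\gamma_f(a,b)}^3\le\norm f^4.   \label{eqn:third}
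\end{equation}
For $x\in V^k$, we write $F(x)=f(x_1)\cdots f(x_k)$.
\par
Let $U$ be a $k\times k$ matrix over $\F_{q^2}$ and let $U_{I,J}$ be its submatrix with rows in $I$ and columns in $J$. Define the \emph{width} of $U$ to be the largest $j$ for which there are a set $J$ of $j$ columns and \emph{disjoint} sets $I_1$ and $I_2$ of $j$ rows such that $U_{I_1,J}$ and $U_{I_2,J}$ are both nonsingular. Thus $U$ has width $0$ if and only if each of its columns has at most one nonzero entry. We call $U$ \emph{unitary} if $UU^*=I$.
\begin{lemma}
\label{lem:decay}
Let $U$ be a unitary $k\times k$ matrix of width $j$. Then, for each character $\lambda$ of $(V^k,+)$, we have
\[
\Big\lvert\E_{x\in V^k}\lambda(x)F(x)\overline{F(xU)}\Big\rvert\le\norm f^{2j}.
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the average in question and put $H(y)=\lambda(yU^*)F(yU^*)$, so that $\Lambda=\E_yH(y)\overline{F(y)}$. Let $J$, $I_1$, and $I_2$ be as in the definition of the width. Write $y=(y_J,y')$, where $y_J\in V^J$ consists of the columns indexed by $J$, and put $G(y_J)=\prod_{l\in J}f(y_l)$. By the Cauchy--Schwarz inequality,
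\begin{align*}
\abs\Lambda^2&\le\E_{y'}\Big\lvert\E_{y_J}H(y_J,y')\overline{G(y_J)}\Big\rvert^2\\
&=\E_{a\in V^J}\E_{y_J}\Big(\E_{y'}H(y_J+a,y')\overline{H(y_J,y')}\Big)\,\overline{G(y_J+a)}\,G(y_J).
\end{align*}
Apply Parseval's identity in the variable $y_J$ to obtain
\begin{equation}
\abs\Lambda^2\le\frac1{N^j}\sum_{a,b\in V^J}\abs{\gamma_H(a,b)}\,\abs{\gamma_G(a,b)},   \label{eqn:parseval}
\end{equation}
where, in the argument of $\gamma_H$, the tuples $a$ and $b$ are extended by zero columns.
\par
Since $U$ is unitary, the substitution $y=xU$ shows that
\[
\abs{\gamma_H(a,b)}=\abs{\gamma_F(aU^*,bU^*)}.
\]
For $l\in J$, put $z_l=(a_l,b_l)\in V^2$, and for each row index $i$, put $L_i(z)=\sum_{l\in J}\overline{U_{il}}\,z_l$. Then
\[
\abs{\gamma_G(a,b)}=\prod_{l\in J}\abs{\gamma_f(z_l)}
\]
and
\[
\abs{\gamma_H(a,b)}=\prod_{i=1}^k\abs{\gamma_f(L_i(z))}\le\prod_{i\in I_1}\abs{\gamma_f(L_i(z))}\prod_{i\in I_2}\abs{\gamma_f(L_i(z))}.
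\]
Both $z\mapsto(L_i(z))_{i\in I_1}$ and $z\mapsto(L_i(z))_{i\in I_2}$ are bijections onto $(V^2)^j$. Hence H\"older's inequality with exponents $3,3,3$, applied to~\eqref{eqn:parseval}, gives
\[
\abs\Lambda^2\le\bigg(\frac1N\sum_{z\in V^2}\abs{\gamma_f(z)}^3\bigg)^j,
\]
and the lemma follows from~\eqref{eqn:third}.
\end{proof}
\par
Next we show that there are few matrices of small width.
\begin{lemma}
\label{lem:count}
For $j\ge1$, the number of $k\times k$ matrices over $\F_{q^2}$ of width $j$ is at most $k!\,q^{15jk}$.
\end{lemma}
\begin{proof}
Let $U$ have width $j$, let $J$, $I_1$, and $I_2$ be as in the definition, and let $W$ be the span of the columns indexed by $J$. Let $u$ be one of the remaining columns. For $\nu\in\{1,2\}$, the coset $u+W$ contains a unique vector $u^{(\nu)}$ that vanishes on $I_\nu$.
\par
Suppose that there are distinct $i_1,i_2\notin I_1\cup I_2$ such that $u^{(1)}$ is nonzero at $i_1$ and $u^{(2)}$ is nonzero at $i_2$. Then we can adjoin $u$ to $J$, $i_1$ to $I_1$, and $i_2$ to $I_2$, and both submatrices remain nonsingular. This contradicts the maximality of $j$. Therefore one of $u^{(1)}$ and $u^{(2)}$ has at most one nonzero entry outside $I_1\cup I_2$. It follows that, once $J$, $I_1$, $I_2$, and $W$ are given, there are at most $q^{2j}\cdot q^{4j}\cdot kq^2$ possibilities for $u$.
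\par
There are at most $8^k$ choices for $(J,I_1,I_2)$ and at most $q^{2jk}$ choices for the columns indexed by $J$. Hence the number of matrices is at most
\[
8^kq^{2jk}(kq^{6j+2})^k\le k!\,(8e)^kq^{8jk+2k}\le k!\,q^{15jk},
\]
using $k^k\le e^kk!$ and $8e<q^5$.
\end{proof}
\par
We now combine these lemmas to treat functions of small $U^3$ norm.
\begin{lemma}
\label{lem:moment}
Let $k$ be a positive integer with $3k<n$ and let $Y$ be a $2k$-design in $X$. If $\norm f\le q^{-19k}$, then
\[
\E_{A\in Y}\,\E_{b\in V}\abs{\phi(A,b)}^{2k}\ge\frac{k!}4.
\]
\end{lemma}
\begin{proof}
Let $\one$ be the all-ones column vector of length $k$. For $x,y\in V^k$, the matrix $xx^*-yy^*$ has rank at most $2k$. We therefore find from~\eqref{eqn:design} that
\[
\E_{A\in Y}\,\E_{b\in V}\abs{\phi(A,b)}^{2k}=\frac1{N^k}\sum_{B\in X}\sum_{v\in V}\bigg\lvert\sum_{\substack{x\in V^k\\xx^*=B,\;x\one=v}}F(x)\bigg\rvert^2.
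\]
We keep only the terms in which $B$ has rank $k$. Note that $xx^*$ has rank $k$ if and only if $x$ has rank $k$. In this case, $yy^*=xx^*$ forces $y$ to have the same column space as $x$, and so holds if and only if $y=xU$ for a unique unitary $U$. Moreover $y\one=x\one$ is then equivalent to $U\one=\one$. Writing $\mathcal G$ for the group of unitary $k\times k$ matrices that fix $\one$, we obtain
\begin{equation}
\E_{A\in Y}\,\E_{b\in V}\abs{\phi(A,b)}^{2k}\ge\sum_{U\in\mathcal G}\Lambda_U,   \label{eqn:sum_U}
\end{equation}
where
\[
\Lambda_U=\frac1{N^k}\sum_{\substack{x\in V^k\\\rank x=k}}F(x)\overline{F(xU)}.
\]
The elements of $\mathcal G$ of width $0$ are the $k!$ permutation matrices. For each of them, $\Lambda_U$ is the probability that $x$ has rank $k$, which is at least $1-q^{2k-2n}\ge1/2$.
\par
Now let $U\in\mathcal G$ have width $j\ge1$. M\"obius inversion in the lattice of subspaces of $\F_{q^2}^k$ gives
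\[
\Lambda_U=\sum_{s=0}^k(-1)^sq^{s(s-1)}\sum_{\dim D=s}\Lambda_{U,D},
\]
where
\[
\Lambda_{U,D}=\frac1{N^k}\sum_{\substack{x\in V^k\\xD=0}}F(x)\overline{F(xU)}.
\]
The elements $x$ with $xD=0$ form a subgroup of $V^k$ of index $N^s$, so that $\abs{\Lambda_{U,D}}\le N^{-s}$. Since the indicator function of a subgroup is an average of characters, Lemma~\ref{lem:decay} shows that also $\abs{\Lambda_{U,D}}\le\norm f^{2j}$. Taking the geometric mean, we have $\abs{\Lambda_{U,D}}\le q^{-ns}\norm f^j$. There are at most $q^{2sk}$ subspaces of dimension $s$, and therefore
\[
\abs{\Lambda_U}\le\norm f^j\sum_{s\ge0}q^{(3k-n)s}\le2\norm f^j.
\]
By Lemma~\ref{lem:count}, the matrices of positive width contribute to~\eqref{eqn:sum_U} at most
\[
2\,k!\sum_{j\ge1}\big(q^{15k}\norm f\big)^j\le2\,k!\sum_{j\ge1}16^{-j}<\frac{k!}4
\]
in absolute value, which completes the proof.
\end{proof}
\par
Functions of large $U^3$ norm correlate with quadratic polynomials, by the following result. It is proved in~\cite{GGMT1} for $p=2$ and in~\cite{GGMT2} for odd $p$, as a consequence of the polynomial Freiman--Ruzsa theorem.
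\begin{theorem}[Gowers, Green, Manners, Tao]
\label{thm:inverse}
For each prime $p$, there is a constant $K\ge1$ with the following property. Let $0<\eta\le1/2$ and let $f:\F_p^\ell\to\C$ satisfy $\abs f\le1$ and $\norm f\ge\eta$. Then there is a polynomial $Q:\F_p^\ell\to\F_p$ of degree at most $2$ such that $\abs{\E_xf(x)\zeta^{-Q(x)}}\ge\eta^K$.
\end{theorem}
\par
We apply this with $V$ regarded as a vector space over $\F_p$. The polynomial $Q$ need not come from a Hermitian form, let alone from an element of $Y$. However, some element of $Y$ cancels a large part of it.
\begin{lemma}
\label{lem:structured}
Let $s$ be a positive integer with $3s\le n$ and let $Y$ be a $2s$-design in $X$. Let $Q:V\to\F_p$ be a polynomial of degree at most $2$ over $\F_p$ and put $\theta=\abs{\E_xf(x)\zeta^{-Q(x)}}$. Then $\abs{\phi(A,b)}\ge\theta p^{s/2}$ for some $A\in Y$ and some $b\in V$.
\end{lemma}
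\begin{proof}
Since $Q(x+u)-Q(x)-Q(u)+Q(0)$ is bilinear over $\F_p$, there is an $\F_p$-linear mapping $M:V\to V$ such that
\[
\zeta^{Q(x+u)-Q(x)-Q(u)+Q(0)}=\psi(-x^*M(u))\quad\text{for all $x,u\in V$}.
\]
We first construct $u_1,\dots,u_s\in V$, linearly independent over $\F_{q^2}$, with $u_i^*M(u_l)=0$ for all $i$ and $l$. Suppose that $u_1,\dots,u_{l-1}$ have been chosen, and fix a complement of their $\F_{q^2}$-span. The vectors $u$ in this complement that satisfy $u_i^*M(u)=u^*M(u_i)=0$ for all $i<l$ form an $\F_p$-space of dimension at least $2h(n-3(l-1))\ge6h$. The condition $u^*M(u)=0$ is a system of $2h$ homogeneous quadratic equations over $\F_p$. By the Chevalley--Warning theorem, it has a nonzero solution $u_l$ in this space.
\par
By Lemma~\ref{lem:interpolation}, there exists $A\in Y$ with $Au_i=M(u_i)$ for all $i$. Put
\[
g(x)=f(x)\chi(x^*Ax)\quad\text{and}\quad\omega(x)=\zeta^{Q(x)}\chi(x^*Ax).
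\]
For each $u$ in the $\F_p$-span of $u_1,\dots,u_s$, we have $Au=M(u)$, and so the quotient $\omega(x+u)/\omega(x)$ is independent of $x$. Hence $\omega$ has at most $N/p^s$ nonzero Fourier coefficients. By Parseval's identity, the sum of their absolute values is at most $\sqrt{N/p^s}$. The Fourier coefficients of $g$ are the numbers $\phi(A,b)/\sqrt N$. Therefore
\[
\theta=\Big\lvert\E_xg(x)\overline{\omega(x)}\Big\rvert\le\sqrt{\frac N{p^s}}\;\max_{b\in V}\frac{\abs{\phi(A,b)}}{\sqrt N},
\]
as required.
\end{proof}

\section{Covering radii}

We are now in a position to prove~\eqref{eqn:main}.
\begin{theorem}
\label{thm:design}
For each prime power $q$, there exists $\kappa>0$ such that, whenever $1\le t\le n$, every $t$-design $Y$ in $X(n,q)$ satisfies
\[
\rho(C(Y))\le(1-1/q)\,q^{2n}-\kappa\sqrt t\,q^n.
\]
\end{theorem}
\begin{proof}
Let $K$ be the constant of Theorem~\ref{thm:inverse} and put $\varepsilon=1/(228hK)$. By Lemma~\ref{lem:distance}, applied with $f(x)=\chi(-g(x))$, it is enough to show that
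\begin{equation}
\max_{A\in Y,\,b\in V}\abs{\phi(A,b)}\ge\sqrt{\frac{\varepsilon t}{8e}}   \label{eqn:max}
\end{equation}
for each function $f$ of modulus $1$. Put $k=\lfloor\varepsilon t\rfloor$. If $k=0$, then~\eqref{eqn:max} follows from Parseval's identity. Hence we may assume that $k\ge1$. Then $k\ge\varepsilon t/2$ and $t\ge228$, and also $2k\le t$ and $3k<n$.
\par
If $\norm f\le q^{-19k}$, then Lemma~\ref{lem:moment} shows that the maximum in~\eqref{eqn:max} is at least
\[
(k!/4)^{1/(2k)}\ge\sqrt{k/(4e)},
\]
which proves~\eqref{eqn:max}. Otherwise Theorem~\ref{thm:inverse} provides a polynomial $Q$ of degree at most $2$ with
\[
\Big\lvert\E_xf(x)\zeta^{-Q(x)}\Big\rvert\ge q^{-19Kk}\ge p^{-t/12}.
\]
Apply Lemma~\ref{lem:structured} with $s=\lfloor t/3\rfloor$. Since $s\ge(t-2)/3$, the maximum in~\eqref{eqn:max} is at least $p^{(t-4)/12}$, which exceeds $\sqrt t$ for $t\ge228$.
\end{proof}
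\par
For example, let $d$ be odd, let $Y$ be a largest $d$-code in $X(n,q)$, and put $t=n-d+1$. Then $\abs{C(Y)}=q^{nt+2n+1}$, and Theorem~\ref{thm:design} and~\eqref{eqn:sphere} give
\[
\kappa\sqrt t\le\frac{\Delta(C(Y))}{\sqrt N}\le\sqrt{2nt\ln q}.
\]
\par
Our second main result concerns the full Reed--Muller codes. For $r\ge4$, we use the following notion. Given an integer $s\ge2$ and $x\in\F_q^m$, let $v(x)$ be the column vector of the values at $x$ of all monomials of degree at most $s$. Call a tuple $(x_1,\dots,x_k)$ of points in $\F_q^m$ \emph{good} if $v(x_1),\dots,v(x_k)$ are linearly independent and their span contains $v(z)$ only if $z$ is one of $x_1,\dots,x_k$. In the appendix we show that, for $k=\lfloor m/(6s)\rfloor^s$ and all sufficiently large $m$, at least half of all $k$-tuples are good.
\begin{theorem}
\label{thm:RM}
For each prime power $q$ and each integer $r\ge2$, there exists $\kappa'>0$ such that
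\[
\rho(R_q(r,m))\le(1-1/q)\,q^m-\kappa'\,m^{\lfloor r/2\rfloor/2}\,q^{m/2}
\]
for all $m\ge2$.
\end{theorem}
\begin{proof}
First let $r\in\{2,3\}$. If $m=2n$, then $R_q(r,m)$ contains $C(X(n,q))$ and $X(n,q)$ is an $n$-design, so that the result follows from Theorem~\ref{thm:design}. To pass to odd $m$, we show that
\[
\Delta(R_q(r,m+1))\ge\Delta(R_q(r,m)).
\]
Given $g:\F_q^{m+1}\to\F_q$, choose $P\in R_q(r,m)$ nearest to the restriction of $g$ to the hyperplane $x_{m+1}=0$. For $a\in\F_q$, the polynomials $P+ax_{m+1}$ coincide on this hyperplane. On average over $a$, they agree with $g$ in a fraction $1/q$ of the remaining positions, which proves the inequality.
\par
Now let $r\ge4$ and $s=\lfloor r/2\rfloor$. By Parseval's identity and Lemma~\ref{lem:distance}, we always have $\Delta(R_q(r,m))\ge q^{m/2}/(2q)$, so we may assume that $m$ is large. Put $k=\lfloor m/(6s)\rfloor^s$ and let $f:\F_q^m\to\C$ have modulus $1$. Call two $k$-tuples $(x_i)$ and $(y_i)$ equivalent if $\sum_iP(x_i)=\sum_iP(y_i)$ for all $P\in R_q(r,m)$. Then
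\begin{equation}
\E_{P\in R_q(r,m)}\Big\lvert\sum_{x\in\F_q^m}f(x)\chi(P(x))\Big\rvert^{2k}=\sum_{\mathcal K}\Big\lvert\sum_{(x_i)\in\mathcal K}f(x_1)\cdots f(x_k)\Big\rvert^2,   \label{eqn:classes}
\end{equation}
where $\mathcal K$ ranges over the equivalence classes. Suppose that $(x_i)$ is good and equivalent to $(y_i)$. Since $2s\le r$, we have
\[
\sum_{i=1}^kv(x_i)v(x_i)^T=\sum_{i=1}^kv(y_i)v(y_i)^T.
\]
The left-hand side has rank $k$ and its column space is spanned by the $v(x_i)$. Hence the $v(y_i)$ form a basis of the same space, and so $(y_i)$ is a permutation of $(x_i)$. Each class of good tuples therefore has $k!$ elements and contributes $(k!)^2$ to~\eqref{eqn:classes}. By Lemma~\ref{lem:good} below, there are at least $q^{mk}/(2\,k!)$ such classes. Thus~\eqref{eqn:classes} is at least $k!\,q^{mk}/2$, and some $P\in R_q(r,m)$ satisfies
\[
\Big\lvert\sum_xf(x)\chi(P(x))\Big\rvert\ge\sqrt{k/(2e)}\;q^{m/2}.
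\]
The proof is completed by Lemma~\ref{lem:distance}.
\end{proof}
\par
In particular, there are positive constants $c_1$ and $c_2$ such that the largest second order nonlinearity of a Boolean function in $m\ge2$ variables satisfies
\[
2^{m-1}-c_1\,m\,2^{m/2}\le\rho(R_2(2,m))\le2^{m-1}-c_2\sqrt m\,2^{m/2}.
\]
We leave open which of these bounds is closer to the truth. Reaching the lower one with moments would require moments of order about $m^2$, whereas the proof of Lemma~\ref{lem:moment} uses $k$ linearly independent vectors in $V$ and so is confined to $k=O(m)$.

\appendix

\section{The proportion of good tuples}

It remains to prove the counting result used for $r\ge4$. Results of this type for $q=2$ can be found in~\cite{AbbShpWig}.
\begin{lemma}
\label{lem:good}
Fix $q$ and $s\ge2$, and put $a=\lfloor m/(6s)\rfloor$ and $k=a^s$. Then the proportion of good $k$-tuples of points in $\F_q^m$ tends to $1$ as $m\to\infty$.
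\end{lemma}
\begin{proof}
We first show that, if $w_1,\dots,w_\ell$ are independent and uniformly distributed in $\F_q^{2a}$ and $S$ is a subspace of $(\F_q^{2a})^{\otimes\ell}$ of dimension less than $a^\ell$, then
\begin{equation}
\Pr(w_1\otimes\dots\otimes w_\ell\in S)\le\ell q^{-a}.   \label{eqn:tensor}
\end{equation}
This is clear for $\ell=1$. For $\ell>1$ and $w\in\F_q^{2a}$, let $S_w$ be the space of all tensors $T$ with $w\otimes T\in S$. The vectors $w$ with $\dim S_w\ge a^{\ell-1}$ span a space of dimension less than $a$, since otherwise $S$ would contain a direct sum of $a$ spaces $w\otimes S_w$ of dimension at least $a^{\ell-1}$. Hence $w_1$ is such a vector with probability at most $q^{-a}$, and~\eqref{eqn:tensor} follows by induction.
\par
Now let $x_1,\dots,x_k$ be independent and uniformly distributed in $\F_q^m$. Put $L=2as$, so that $L\le m/3$. For $z\in\F_q^m$, let $z'$ be its projection onto the first $L$ coordinates, and let $v(z')$ be the part of $v(z)$ that involves only these coordinates. Split the first $L$ coordinates into $s$ blocks of size $2a$. The tensor product of the blocks of $z'$ is part of $v(z')$. Hence~\eqref{eqn:tensor} shows that $v(x'_1),\dots,v(x'_k)$ are linearly independent, except with probability at most $ksq^{-a}$.
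\par
Condition on $x'_1,\dots,x'_k$ having this property, and suppose that
\[
v(z)=\sum_{i=1}^k\lambda_iv(x_i)\quad\text{for some $z\notin\{x_1,\dots,x_k\}$}.
\]
The coefficients $\lambda_i$ are determined by $z'$. They sum to $1$, by considering the constant monomial, and so at least two of them are nonzero. Since the $x'_i$ are distinct, we can choose an index $i_0$ and a coordinate $\alpha\le L$, depending only on $z'$, such that $\lambda_{i_0}\ne0$ and $x_{i_0,\alpha}\ne z_\alpha$. For each $\beta>L$, the polynomial $(X_\alpha-z_\alpha)X_\beta$ has degree $2\le s$ and vanishes at $z$. Therefore
\[
\sum_{i=1}^k\lambda_i(x_{i,\alpha}-z_\alpha)\,x_{i,\beta}=0\quad\text{for each $\beta>L$}.
\]
For fixed $z'$, these are $m-L$ independent linear conditions on the remaining coordinates of $x_1,\dots,x_k$. There are $q^L$ choices for $z'$, so that such a point $z$ exists with probability at most $q^{2L-m}\le q^{-m/3}$. Altogether, the tuple fails to be good with probability at most $ksq^{-a}+q^{-m/3}$, which tends to $0$.
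\end{proof}

\begin{thebibliography}{99}

\bibitem{AbbShpWig}
E.~Abbe, A.~Shpilka, and A.~Wigderson, \emph{Reed--Muller codes for random erasures and errors}, IEEE Trans. Inform. Theory \textbf{61} (2015), 5229--5252.

\bibitem{BitLeo}
L.~Bittel and L.~Leone, \emph{Operational interpretation of the stabilizer entropy}, arXiv:2507.22883.

\bibitem{CarMes}
C.~Carlet and S.~Mesnager, \emph{Improving the upper bounds on the covering radii of binary Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{53} (2007), 162--173.

\bibitem{CHLL}
G.~Cohen, I.~Honkala, S.~Litsyn, and A.~Lobstein, \emph{Covering codes}, North-Holland, Amsterdam, 1997.

\bibitem{CohLit}
G.~Cohen and S.~Litsyn, \emph{On the covering radius of Reed--Muller codes}, Discrete Math. \textbf{106/107} (1992), 147--155.

\bibitem{GGMT1}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), 515--549.

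\bibitem{GGMT2}
W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

\bibitem{GroNezWal}
D.~Gross, S.~Nezami, and M.~Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. \textbf{385} (2021), 1325--1393.

\bibitem{MesObl}
S.~Mesnager and A.~Oblaukhov, \emph{Classification of the codewords of weights 16 and 18 of the Reed--Muller code RM$(n-3,n)$}, IEEE Trans. Inform. Theory \textbf{68} (2022), 940--952.

\bibitem{SapShpVol}
R.~Saptharishi, A.~Shpilka, and B.~L. Volk, \emph{Efficiently decoding Reed--Muller codes from random errors}, IEEE Trans. Inform. Theory \textbf{63} (2017), 1954--1960.

\bibitem{Sch2018}
K.-U. Schmidt, \emph{Hermitian rank distance codes}, Des. Codes Cryptogr. \textbf{86} (2018), 1469--1481.

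\bibitem{Sch2019}
K.-U. Schmidt, \emph{Asymptotically optimal Boolean functions}, J. Combin. Theory Ser. A \textbf{164} (2019), 50--59.

\bibitem{Tie}
A.~Tiet\"av\"ainen, \emph{An upper bound on the covering radius as a function of the dual distance}, IEEE Trans. Inform. Theory \textbf{36} (1990), 1472--1474.

\end{thebibliography}

\end{document}
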